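\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{setting}[thm]{Setting}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gev}{\mathfrak{g}_{\mathrm{ev}}}
\newcommand{\god}{\mathfrak{g}_{\mathrm{od}}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\bb}{{\bar\beta}}
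\newcommand{\bg}{{\bar\gamma}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{A characterization of the classical Lie algebras\\ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\g$ be a Lie algebra over a field $\F$. If the characteristic is not two, a nonzero $x\in\g$ is \emph{extremal} when $[x,[x,\g]]\subseteq\F x$. In characteristic two one requires, following Cohen and Ivanyos \cite{CI06}, that $[x,[x,\g]]=0$ and that
\begin{equation}\label{premet}
[x,[z,[x,w]]]=g_x([z,w])x+g_x(w)[x,z]+g_x(z)[x,w]\qquad(z,w\in\g)
\end{equation}
for some linear form $g_x$. The element $x$ is \emph{pure} if the left hand side is not identically zero. Long root elements of Chevalley algebras are the standard examples.

The programme of characterizing the classical Lie algebras by such elements goes back to Cohen, Steinbach, Ushirobira and Wales \cite{CSUW}. It has two halves. The first is to identify the simple Lie algebras that are \emph{generated} by extremal elements. Cohen and Ivanyos \cite{CI06,CI07} attach a building to such an algebra, and Cuypers, Roberts and Shpectorov \cite{CRS} and Cuypers and Fleischmann \cite{CF} recover the algebra from the building if its rank is at least three. For small rank, see \cite{CM,DMM}.

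The second half is to dispense with the assumption on generation. Cohen, Ivanyos and Roozemond \cite{CIR} did this in characteristic different from $2$ and $3$: there a simple Lie algebra with one pure extremal element is generated by extremal elements, or is the Witt algebra of dimension $5$. In characteristic $3$, simple algebras with two extremal elements generating $\mathfrak{sl}_2$ are described by Brown's classification of Freudenthal triple systems \cite{Bro}; see \cite{Eld}. To our knowledge no result of this kind is available in characteristic two, where there is no classification of simple Lie algebras to fall back on. We provide one.

We call $\mathfrak{sl}_n$ modulo its center, $n\ge3$, \emph{special linear}. Let $b$ be a nondegenerate symmetric bilinear form, alternating or not, on a space $W$. Let $\fo(W)$ be the Lie algebra spanned by the maps $w\wedge w':v\mapsto b(w',v)w+b(w,v)w'$. For $\dim W\geq5$ it has a unique non-abelian composition factor, which we call \emph{orthogonal}. Alternating forms give the simple algebras of type $\mathrm D$. For a pure extremal element $x$, let $r(x)$ be the rank of the alternating form $g_x([\cdot,\cdot])$ on $\ker g_x$.

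\begin{thm}\label{main1}
Let $\g$ be a finite dimensional simple Lie algebra over an algebraically closed field of characteristic two, containing pure extremal elements $x,y$ with $g_x(y)\ne0$. Then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\g$ is special linear or orthogonal;
\item $\g$ is the Chevalley algebra of type $\mathrm E_6$ or $\mathrm E_8$;
\item $r(x)$ divides $32$, and $\dim\g\le563$.
\end{enumerate}
\end{thm}

For large $r(x)$ the second extremal element is not needed.

\begin{thm}\label{main2}
Let $\g$ be a finite dimensional simple Lie algebra over an algebraically closed field of characteristic two, containing a pure extremal element $x$. Then $\g$ is special linear or orthogonal, or $r(x)\le56$ and $\g$ has a subalgebra of codimension $r(x)+1$.
\end{thm}

No restrictedness or invariant form is assumed. Case (c) of Theorem \ref{main1} contains the simple algebra of type $\mathrm E_7$, but also non-classical algebras, one of them with $r(x)=32$. So the number $32$ cannot be lowered. We do not determine all isomorphism classes in this case, nor in the last case of Theorem \ref{main2}.

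Both theorems rest on a classification of Faulkner's ternary algebras \cite{Fau} in characteristic two, in all dimensions that do not divide $32$. In the other characteristics this classification is due to Meyberg \cite{Mey}, Faulkner and Ferrar \cite{FF}, and Brown \cite{Bro}. The usual ways of producing further extremal elements involve division by $2$, so the extremal geometry is not available to us. We use instead a geometry over $\F_2$ formed by the weights of a maximal torus.

The paper is arranged as follows. In Section \ref{sec:ee} we attach a ternary algebra to an extremal element, and in Section \ref{sec:orth} we give criteria for it to be orthogonal. Section \ref{sec:weights} bounds the multiplicities of its weights. Multiplicities two and one are treated in Sections \ref{sec:two} and \ref{sec:one}. The two theorems are proved in Section \ref{sec:concl}, and Section \ref{sec:ex} contains the exceptional example.

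Throughout, $\F$ is algebraically closed of characteristic two and all vector spaces have finite dimension.

\section{Extremal elements and ternary algebras}\label{sec:ee}

\begin{setting}\label{set1}
The Lie algebra $\g$ is simple, $x\in\g$ is pure extremal, and $g=g_x$. We fix $y\in\g$ with $g(y)=1$, put $h=[x,y]$, and write $X,Y,H$ for $\ad x,\ad y,\ad h$.
\end{setting}

\begin{lem}\label{parity}
The elements $x,h$ are linearly independent, and $\g=\gev\oplus\god$, where $\gev$ and $\god$ are the generalized eigenspaces of $H$ for $0$ and $1$. Moreover:
\begin{enumerate}[\rm(a)]
\item $g$ vanishes on $\god$, and $H$ is the identity on $X\god$ and on $\god/X\god$;
\item $Xw=g(Yw)x+g(w)h$ for all $w\in\gev$.
\end{enumerate}
\end{lem}

\begin{proof}
As $X^2=0$, the map $H$ kills $x$ and $h$ and commutes with $X$. By \eqref{premet},
\[(H+1)Xw=g(Yw)x+g(w)h\qquad(w\in\g).\]
If $h\in\F x$, then $HX=0$ and $\F x$ is an ideal, which is impossible. The formula gives $XH(H+1)=0$. Since $H(\ker X)\subseteq X\g$, we get $H^3(H+1)^2=0$. So we have the decomposition, and it is a $\mathbb Z/2$-grading. For odd $w$ both sides of the formula vanish, and for even $w$ the formula gives (b). Finally $\ker X\cap\god=X\god$, because $H$ is invertible on $\god$. This completes (a).
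\end{proof}

Replacing $y$ by its even part does not change $h$, so we take $y$ even. By (b), the subspace $\ff=\gev\cap\ker g$ is the normalizer of $\F x$ in $\gev$. For $z\in\ff$ we have $[z,x]=\theta(z)x$ with $\theta(z)=g([y,z])$.

\begin{defi}
Let $T$ be a vector space with a nondegenerate alternating form $\ip\cdot\cdot$ and a bilinear map $d:T\times T\to\End(T)$. A map $z\in\End(T)$ is a \emph{derivation} with \emph{multiplier} $\theta(z)\in\F$ if, for all $a,b\in T$,
\begin{equation}\label{der}
\begin{aligned}
\ip{za}b+\ip a{zb}&=\theta(z)\ip ab,\\
[z,d(a,b)]&=d(za,b)+d(a,zb)+\theta(z)d(a,b).
\end{aligned}
\end{equation}
We call $T$ a \emph{ternary algebra} if each $d(a,b)$ is a derivation with multiplier $\ip ab$, and
\begin{equation}\label{sym}
d(a,b)+d(b,a)=\ip ab1,\qquad d(a,b)c+d(c,b)a=\ip acb.
\end{equation}
\end{defi}

These are the axioms of \cite{Fau}. For $a,b\in\god$ put $\ip ab=g([a,b])$, and let $R$ be the radical of this form.

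\begin{prop}\label{ternary}
The space $T=\god/R$, with $d(a,b)$ induced by $\ad[a,Xb]$, is a ternary algebra of dimension $r(x)$. Each $z\in\ff$ acts on it as a derivation with multiplier $\theta(z)$. Moreover $X\god\subseteq R$, and $\ff\oplus R$ is a subalgebra of codimension $r(x)+1$.
\end{prop}

\begin{proof}
For $z\in\ff$ and $w\in\gev=\ff\oplus\F y$ we have $g([z,w])=\theta(z)g(w)$. So $z$ satisfies \eqref{der} on $\god$ and preserves $R$ and $X\god$. By \eqref{premet} we have $X[a,Xb]=\ip abx$. Thus $[a,Xb]$ lies in $\ff$ and has multiplier $\ip ab$. In particular $X\god\subseteq R$. Next,
\[[a,Xb]+[b,Xa]=X[a,b]\in\ip abh+\F x,\]
and $[[a,c],Xb]\equiv\ip acYXb\equiv\ip acb$ modulo $X\god$. This gives \eqref{sym} modulo $X\god$, and it follows that $d$ descends to $T$. The other assertions are now clear.
\end{proof}

The grading in the next result is that of \cite[Proposition 22]{CI06}.

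\begin{prop}\label{graded}
Suppose that $y$ is extremal. Then $T\ne0$, and $\g$ has a $\mathbb Z$-grading
\[\g=\F x\oplus XT\oplus d(T,T)\oplus T\oplus\F y\]
in degrees $-2,\dots,2$. It is determined up to isomorphism by $T$.
\end{prop}

Here and below $d(A,B)$ is the span of all $d(a,b)$ with $a\in A$, $b\in B$.

\begin{proof}
We have $Hy=0$. If $\god=0$, then $\F x+\F h$ is an abelian ideal by Lemma \ref{parity}(b). So $\god\neq0$. As $X^2=Y^2=0$, we find $\god=X\god\oplus Y\god$, and $H=1$ on $\god$. Hence $YXYa=Ya$ for odd $a$, and comparison with \eqref{premet} for $y$ yields $g_y(x)=1$. So everything above also holds with $x$ and $y$ interchanged. This gives a grading with $\g_{-2}=\F x$, $\g_{-1}=X\god$, $\g_1=Y\god$, $\g_2=\F y$, and with $\g_0$ the common normalizer of $\F x$ and $\F y$ in $\gev$.

Let $R_1=R\cap\g_1$. By \eqref{sym}, the space $XR_1+[R_1,\g_{-1}]+R_1$ is an ideal. So $R_1=0$ and $\g_1\cong T$. The subalgebra generated by $\g_{\pm1}$ is an ideal, and so is the kernel of the action of $\g_0$ on $\g_1$. Hence $\g_0\cong d(T,T)$. All products are now expressed in terms of $\ip\cdot\cdot$ and $d$.
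\end{proof}

\begin{exam}\label{exsl}
For $\mathfrak{sl}_{n+2}$ and a root element $x$ we get $T=U\oplus U^*$ with $\dim U=n$. Both summands are totally isotropic, $d(U,U)=d(U^*,U^*)=0$, and for $a,b\in U$ and $u,w\in U^*$,
\[\ip au=u(a),\qquad d(a,u)b=u(a)b+u(b)a,\qquad d(a,u)w=w(a)u.\]
\end{exam}

\begin{exam}\label{exo}
Let $\hat W=(V\oplus V')\perp W$, where $V,V'$ are totally isotropic with dual bases $p_1,p_2$ and $q_1,q_2$. In $\fo(\hat W)$ take $x=q_1\wedge q_2$ and $y=p_1\wedge p_2$. Then $T=V\otimes W$. Its form is $\varepsilon\otimes b$, where $\varepsilon$ is the determinant on $V$, and
\[d(p\otimes w,p'\otimes w')=b(w,w')\,p\,\varepsilon(p',\cdot)\otimes1+\varepsilon(p,p')\,1\otimes(w\wedge w').\]
\end{exam}

In both examples the components of degree $\pm1$ generate an ideal of codimension at most one. Its quotient by its center is the algebra described in Proposition \ref{graded}. So we call these ternary algebras \emph{special linear} and \emph{orthogonal}.

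From here to the end of Section \ref{sec:one}, $T$ is an arbitrary nonzero ternary algebra. Its derivations form a Lie algebra $\fs$ which is closed under squaring, and $\fd=d(T,T)$ is an ideal of $\fs$ containing $1$. Derivations with multiplier $0$ are self-adjoint, and the adjoint of $d(a,b)$ is $d(b,a)$. Put
\[f(a,b,c,e)=\ip a{d(c,e)b}.\]
The axioms give the following \emph{exchange rule}: interchanging two adjacent arguments of $f$ adds their inner product times the inner product of the other two. So $f$ is symmetric on pairwise orthogonal vectors, and $f(a,b,c,e)=f(c,e,a,b)$. Therefore
\[(z,d(a,b))=\ip a{zb}\qquad(z\in\fd)\]
defines a nondegenerate symmetric bilinear form on $\fd$. By \eqref{der}, both this form and $f$ are invariant under $\fs$.

\section{Recognizing the orthogonal algebras}\label{sec:orth}

For $\sigma\in\fs$ with $\theta(\sigma)=0$ define
\[\Delta_\sigma(a,b)=d(\sigma a,b)+d(a,\sigma b)+\ip a{\sigma b}1+\ip ab\sigma.\]
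This is symmetric in $a$ and $b$. From \eqref{sym} we get
\begin{align*}
d(\sigma a,b)c+d(\sigma a,c)b&=\ip bc\sigma a+\ip{\sigma a}cb+\ip{\sigma a}bc,\\
d(a,\sigma b)c+d(\sigma b,c)a&=\ip ac\sigma b+\ip{\sigma b}ca,\\
d(b,\sigma c)a+d(a,\sigma c)b&=\ip ab\sigma c,
\end{align*}
and so
\begin{equation}\label{cyc}
\Delta_\sigma(a,b)c+\Delta_\sigma(b,c)a+\Delta_\sigma(a,c)b=0.
\end{equation}
We call $\sigma$ \emph{special} if $\Delta_\sigma=0$, that is, if $[\sigma,d(a,b)]=\ip a{\sigma b}1+\ip ab\sigma$ for all $a,b$. Scalars are special. So are the elements of $\mathfrak{sl}(V)\otimes1$ in Example \ref{exo}.

\begin{lem}\label{special}
Suppose $\dim T\ge6$.
\begin{enumerate}[\rm(a)]
\item The square of a special element is a scalar.
\item If $\sigma,\tau$ are special and $[\sigma,\tau]=1$, then $T$ is orthogonal.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\sigma$ is special, then $\zeta=\sigma^2$ centralizes $\fd$. So $\Delta_\zeta(a,b)=\ip a{\zeta b}1+\ip ab\zeta$. Given $c$, choose $a,b$ orthogonal to $c$ and $\zeta c$ with $\ip ab=1$. Then \eqref{cyc} shows that $\zeta c\in\F c$.

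(b) By (a), squaring is a nondegenerate quadratic form on $\F\sigma+\F\tau$. So we may assume $\sigma^2=\tau^2=0$. The self-adjoint maps $\sigma,\tau$ then generate $\End(V)$, where $\dim V=2$, with its symplectic involution. Hence $T=V\otimes W$ with form $\varepsilon\otimes b$, for a nondegenerate symmetric form $b$. Let $d'$ be the product of Example \ref{exo} on this space. The trilinear map $\varphi(a_1,a_2,a_3)=(d+d')(a_1,a_2)a_3$ is symmetric by \eqref{sym}. As $\sigma,\tau$ are special for both products, they can be moved from any argument of $\varphi$ to any other. So
\[\varphi(\sigma\tau a_1,a_2,a_3)=\varphi(a_1,\sigma a_2,\tau a_3)=\varphi(\tau\sigma a_1,a_2,a_3).\]
Since $[\sigma,\tau]=1$, we find $\varphi=0$.
\end{proof}

A \emph{splitting} of $T$ is an orthogonal decomposition $T=S_1\perp\dots\perp S_n$ into $n\ge3$ nonzero subspaces, such that $d(S_i,S_i)S_j\subseteq S_j$ for all $i,j$, and $d(S_i,S_j)S_k=0$ for distinct $i,j,k$.

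\begin{prop}\label{split}
Suppose $T$ has a splitting, and $\sigma,\tau\in\bigcap_id(S_i,S_i)$ have multiplier $0$ and satisfy $(\sigma,\tau)\ne0$. Then $T$ is orthogonal.
\end{prop}

\begin{proof}
Let $z\in d(S_i,S_j)$ with $i\ne j$. By \eqref{sym}, $z$ maps $S_i$ into $S_j$ and $S_j$ into $S_i$. It kills a third summand $S_k$, so it commutes with $\sigma\in d(S_k,S_k)$. Hence $\Delta_\sigma(S_i,S_j)=0$.

Now let $a,b\in S_i$. By \eqref{cyc}, $\Delta_\sigma(a,b)$ kills $S_j$ for $j\ne i$. For $z$ as above,
\[[z,\Delta_\sigma(a,b)]=\Delta_\sigma(za,b)+\Delta_\sigma(a,zb)=0,\]
so it also kills $zS_j$. These subspaces span $S_i$, as $d(s,c)c'+d(s,c')c=\ip c{c'}s$ for $s\in S_i$ and $c,c'\in S_j$. Thus $\sigma$ is special, and so is $\tau$. Now $[\sigma,\tau]=(\sigma,\tau)1$, and Lemma \ref{special} applies.
\end{proof}

\section{Weights}\label{sec:weights}

Let $\ft$ be a maximal torus of the restricted Lie algebra $\fs$, and let $\fh$ be its centralizer in $\fs$. Then $\fh$ is nilpotent, and the semisimple part $z_s$ of each $z\in\fh$ lies in $\ft$; see \cite[Chapter 2]{SF}. Write $T=\bigoplus_{\alpha\in\Omega}T_\alpha$ for the weight decomposition, and $\Lambda$ for the $\F_2$-span of $\Omega$. For $\alpha\in\Lambda$ and $z\in\fh$ put $\alpha(z)=\alpha(z_s)$. This is additive in $\alpha$, though not always in $z$. For $\alpha\in\Omega$ it is the only eigenvalue of $z$ on $T_\alpha$.

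We regard $\theta$ as a weight, and put $\ba=\alpha+\theta$. By \eqref{der}, $T_\alpha$ is dual to $T_\ba$ and orthogonal to the other weight spaces, and $d(T_\alpha,T_\beta)$ has weight $\alpha+\beta+\theta$. The subalgebra $\fh_\alpha=d(T_\alpha,T_\ba)$ of $\fh$ contains elements with multiplier $1$, so $\theta\neq0$. The weight spaces $\fd_\rho$ of $\fd$ are pairwise orthogonal, and for $\rho\neq0$ their elements have multiplier $0$.

Let $\cX$ be the image of $\Omega$ in $\Lambda/\F_2\theta$, that is, the set of \emph{classes} $\{\alpha,\ba\}$. Put $S_\alpha=T_\alpha\oplus T_\ba$. Then $d(S_\alpha,S_\beta)S_\gamma\subseteq S_{\alpha+\beta+\gamma}$. We call $\cX$ \emph{affine} if it is an affine subspace, that is, if $\alpha+\beta+\gamma\in\Omega$ for all $\alpha,\beta,\gamma\in\Omega$. A \emph{translation} is an element $\rho\in\Lambda$ with $\Omega+\rho=\Omega$.

\begin{lem}\label{theta}
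For each $\alpha\in\Omega$ we have $\fd_\theta=d(T_\alpha,T_\alpha)+d(T_\ba,T_\ba)$.
\end{lem}

\begin{proof}
Take $a\in T_\alpha$ and $u\in T_\ba$ with $\ip au=1$. Then $\ad d(a,u)$ is invertible on $\fd_\theta$, and $[E,d(a,u)]=d(Ea,u)+d(a,Eu)$ for $E\in\fd_\theta$.
\end{proof}

\begin{prop}\label{squares}
If $d(c,c)$ is not a scalar for some $c\in T$, then $T$ is orthogonal or $\dim T$ divides $16$.
\end{prop}

\begin{proof}
We may assume $\dim T\ge6$. For $z\in\fs$ and any $c\in T$ we have
\[[z,d(c,c)]=\ip c{zc}1+\theta(z)d(c,c).\]
So $d(c,c)$ is special. Adding a scalar, we obtain by Lemma \ref{special} a special $\sigma\in\fd$ with $\sigma\ne0=\sigma^2$, and $[z,\sigma]\in\theta(z)\sigma+\F1$ for all $z\in\fs$.

Let $Z=\ker\sigma=(\sigma T)^\perp$. For $a\in Z$ and $u\in T$, the equation $\Delta_\sigma=0$ reads $d(a,\sigma u)=\ip au\sigma$. Taking $u\in Z$ shows that $Z$ is totally isotropic, so $Z=\sigma T$. Thus $B(a,\sigma u)=\ip au$ is a nondegenerate symmetric form on $Z$. If $\ip u{\sigma u}\ne0$ for some $u$, then $[\sigma,d(u,u)]$ is a nonzero scalar and Lemma \ref{special} applies. So assume that $B$ is alternating. For $a,a'\in Z$, \eqref{sym} gives
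\[d(a,u)a'=B(a,a')\sigma u+B(\sigma u,a')a+\ip aua'.\]
If $\ip au=1$, this map is $0$ on the plane $\F a+\F\sigma u$ and $1$ on its $B$-orthogonal complement. Also $[d(a,u),\sigma]=\sigma$.

Choose $\ft$ to contain the semisimple part of one such $d(a,u)$. Then $\ft$ normalizes $\F\sigma$, so $\sigma\in\fd_\theta$. Hence $Z$ is the $B$-orthogonal sum of its weight spaces, with weights $\alpha_1,\dots,\alpha_n$, say. Take $a\in Z$ of weight $\alpha_j$ and $u$ of weight $\ba_j$ with $\ip au=1$. Then $t_j=d(a,u)\in\fh$ has only one eigenvalue on each weight space. It follows that the weight spaces of $Z$ are planes, so $\dim T=4n$, and that
\[\alpha_i(t_j)=1+\delta_{ij},\qquad\theta(t_j)=1.\]
Suppose $n\notin\{1,2,4\}$. A sum of two or four distinct $\alpha_i$ takes both values $0$ and $1$ on the $t_j$, so it is neither $0$ nor $\theta$. Hence the $S_{\alpha_i}$ form a splitting. Choose $\tau\in\fd_\theta$ with $(\sigma,\tau)\neq0$, and apply Lemma \ref{theta} and Proposition \ref{split}.
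\end{proof}

\begin{setting}\label{set2}
Until the end of Section \ref{sec:one} we assume that $d(c,c)$ is a scalar for all $c\in T$.
\end{setting}

For a weight vector $c$ the element $d(c,c)$ has weight $\theta$, so it is zero. Fix $\alpha\in\Omega$. For $a,b\in T_\alpha$ and $u,w\in T_\ba$, \eqref{sym} now yields
\begin{equation}\label{local}
\begin{gathered}
d(a,u)b=d(b,u)a,\qquad d(a,u)a=0,\qquad\ip{d(a,u)b}w=\ip{d(a,w)b}u,\\
d(a,b)u=d(a,u)b+\ip aub+\ip bua.
\end{gathered}
\end{equation}
In particular each $d(a,u)$ is nilpotent on $T_\alpha$.

\begin{lem}\label{engel}
The algebra $\fh_\alpha$ is strictly triangular on $T_\alpha$ in a suitable basis.
\end{lem}

\begin{proof}
Let $\fn$ be the kernel of the action of $\fh_\alpha$ on a composition factor of $T_\alpha$. Its elements are nilpotent on $T_\alpha$, so by Engel's theorem $\fn$ does not depend on the factor. Suppose $\fn\ne\fh_\alpha$. Then $N=\{a\in T_\alpha\mid d(a,T_\ba)\subseteq\fn\}$ is a proper submodule. If $a$ lies in a proper submodule $I$, then $d(a,u)$ kills $T_\alpha/I$ by \eqref{local}, so $a\in N$. Hence $T_\alpha/N$ is irreducible.

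The algebra $\fh_\alpha/\fn$ is not abelian, for otherwise it would consist of scalars and be spanned by nilpotent maps. Take $z$ in its second center but not in its center. Then $[z,d(a,u)]$ acts on $T_\alpha/N$ as a scalar $\varphi(a,u)$, and $\varphi\ne0$. As $z$ centralizes the derived algebra of $\fh_\alpha/\fn$, it follows from \eqref{der} that the left kernel of $\varphi$ is a submodule. So it is contained in $N$. But let $a\notin N$ be an eigenvector of $z$ modulo $N$. For every $u$, the element $[z,d(a,u)]$ is congruent modulo $\fn$ to some $d(a,u')$, which is nilpotent. So $\varphi(a,\cdot)=0$, a contradiction.
\end{proof}

\begin{lem}\label{heis}
For $E,F\in\fd_\theta$, the commutator $[E,F]$ acts as the scalar $(E,F)$ on every composition factor of the $\fh$-module $T$.
\end{lem}

\begin{proof}
By invariance of the form, the elements $[E,F]+(E,F)1$ span an ideal of $\fh$. Fix $\beta\in\Omega$. If $F=d(b,b')$ with $b,b'$ both in $T_\beta$ or both in $T_\bb$, then
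\[[E,F]=d(Eb,b')+d(b,Eb')\in\fh_\beta+\ip b{Eb'}1.\]
So, by Lemma \ref{theta}, the ideal lies in every $\fh_\beta$. By Lemma \ref{engel} it consists of nilpotent maps, and hence it kills all composition factors.
\end{proof}

\begin{lem}\label{pf}
For $a,b\in T_\alpha$ and $u,w\in T_\ba$ we have, on $S_\alpha^\perp$,
\[d(u,w)d(a,b)=d(w,b)d(u,a)+d(u,b)d(w,a)+d\big(d(u,b)w,a\big).\]
\end{lem}

\begin{proof}
Let $c\in S_\alpha^\perp$ and $z=d(c,a)$. For $s\in S_\alpha$ we have $zs=d(s,a)c\in S_\alpha^\perp$. Applying $[z,d(b,u)]=d(zb,u)+d(b,zu)$ to $w$ gives
\[d\big(d(b,u)w,a\big)c+d(b,u)d(w,a)c=d(w,u)d(b,a)c+d(w,b)d(u,a)c.\]
Now substitute $d(b,u)=d(u,b)+\ip bu1$ in both places.
\end{proof}

\begin{prop}\label{mult}
Either $\dim T$ divides $8$, or all weights have multiplicity $1$, or all weights have multiplicity $2$.
\end{prop}

\begin{proof}
By Lemma \ref{theta} and \eqref{local}, $\fd_\theta=0$ if some weight has multiplicity $1$, and $\dim\fd_\theta=2$ if some weight has multiplicity $2$. So suppose $m=\dim T_\alpha\ge3$. We show that $m=4$ and $T=S_\alpha$.

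Take a basis $a_1,\dots,a_m$ of $T_\alpha$ with $\fh_\alpha a_i\subseteq\sum_{j<i}\F a_j$, and let $u_1,\dots,u_m$ be the dual basis of $T_\ba$. By \eqref{local}, all $d(a_1,u)$ and all $d(a,u_m)$ kill $T_\alpha$. Their adjoints $d(u,a_1)$ and $d(u_m,a)$ kill $T_\ba$. The element $E=d(a_1,a_2)$ has rank $2$ on $T_\ba$. Let $z=d(a_2,a_m)$, so that $zu_m=a_2$. As $d(a_1,u_m)$ vanishes on $S_\alpha$, we have on $S_\alpha$
\[0=[z,d(a_1,u_m)]=d(za_1,u_m)+E.\]
By \eqref{local} for $\ba$, it follows that $E$ has rank at most $2$ on $T_\alpha$. If $m=3$, then $E$ kills $T_\alpha$, because $f$ is alternating on $T_\alpha$. By Lemma \ref{heis}, $[E,d(u_1,u_2)]$ is invertible. So $E$ has rank at least $m$ on $S_\alpha$, and we conclude that $m=4$.

Suppose $\beta\in\Omega$ is not in the class of $\alpha$. The space $d(a_1,T_\alpha)$ has dimension $3$. So it contains a nonzero $E=d(a_1,b)$ for which both $E:T_\beta\to T_\bb$ and $E:T_\bb\to T_\beta$ are singular. Choose $F=d(u,w)$, with $u,w\in T_\ba$, such that $(E,F)=1$. The elements $d(u,a_1)$ and $d(w,a_1)$ centralize $\fh_\alpha$, by \eqref{der}. Each of them therefore acts as one and the same scalar on all $\fh_\alpha$-composition factors of $T_\beta$. By Lemma \ref{pf}, $FE$ acts on all these factors like one fixed element of $\fh_\alpha+\F1$. So $FE$ has only one eigenvalue on $T_\beta$, and being singular it is nilpotent there. The same holds on $T_\bb$, so $EF$ is nilpotent on $T_\beta$ too. But $FE$ preserves the $\fh$-submodules of $T_\beta$, by Lemma \ref{pf}, and $EF=FE+1$ on the composition factors, by Lemma \ref{heis}. This is a contradiction.
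\end{proof}

\section{Weights of multiplicity two}\label{sec:two}

We will use that a product of at most $k$ additive functions $\Lambda\to\F$ sums to zero over each affine subspace of dimension $k+1$.

\begin{prop}\label{two}
If all weights have multiplicity $2$, then $T$ is orthogonal or $\dim T$ divides $32$.
\end{prop}

\begin{proof}
For $\alpha\in\Omega$ choose dual bases $a_1,a_2$ of $T_\alpha$ and $u_1,u_2$ of $T_\ba$, and put $E_\alpha=d(a_1,a_2)$ and $F_\alpha=d(u_1,u_2)$. By Lemma \ref{engel} and \eqref{local}, $\fh_\alpha$ kills $T_\alpha$. It follows that $\fh_\alpha$ is abelian, that the form on $\fd_\theta$ is alternating, and that $(E_\alpha,F_\alpha)=1$. For $G\in\fd_\theta$ we have $Ga_1=(G,E_\alpha)u_2$ and $Gu_2=(G,F_\alpha)a_1$, and similarly with $1$ and $2$ interchanged. So, for $G,G'\in\fd_\theta$,
\begin{equation}\label{GG}
G'G\ \text{ acts on }T_\alpha\text{ as the scalar }(G,E_\alpha)(G',F_\alpha).
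\end{equation}

\emph{Suppose that $\cX$ is affine.} Choose an affine subspace $\Omega^+\subseteq\Omega$ that maps bijectively onto $\cX$. For $\alpha,\beta\in\Omega^+$ put
\[D_\alpha(\beta)=(E_\alpha,E_\beta)(F_\alpha,F_\beta),\qquad q_\alpha(\beta)=\det\big(\beta(d(u_i,a_j))\big),\]
where $a_j,u_i$ are the bases chosen for $\alpha$. Lemma \ref{pf} and \eqref{GG} give $D_\alpha(\beta)=q_\alpha(\beta)$ for $\beta\ne\alpha$. However, $D_\alpha(\alpha)=0$ and $q_\alpha(\alpha)=1$.

Let $\alpha\neq\alpha'$ in $\Omega^+$. The bilinear form
\[(E,F)\mapsto(E_\alpha,E)(F_\alpha,F)+(E_{\alpha'},E)(F_{\alpha'},F)\]
on $\fd_\theta$ is symmetric, so it is a sum of forms $(G,E)(G,F)$. By \eqref{GG}, $D_\alpha+D_{\alpha'}$ is then a sum of additive functions $\beta\mapsto\beta(G^2)$. Hence $D_\alpha+D_{\alpha'}+q_\alpha+q_{\alpha'}$ sums to zero over every affine $3$-space in $\Omega^+$. But this is the characteristic function of $\{\alpha,\alpha'\}$. So $\dim\Omega^+\le3$, and $\dim T=4|\cX|$ divides $32$.

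\emph{Suppose that $\cX$ is not affine.} For classes $\alpha,\beta$ write $\alpha\sim\beta$ if they are equal or $d(S_\alpha,S_\beta)$ centralizes $\fd_\theta$. Call a triple of distinct classes \emph{null} if the trilinear map $\varphi(a,b,c)=d(a,b)c$ vanishes on $S_\alpha\times S_\beta\times S_\gamma$. This does not depend on the order of the triple. By Lemma \ref{theta}, the members of a null triple are pairwise related. Conversely, if $\alpha\sim\beta$ and $\alpha\sim\gamma$, then
\[\varphi(E_\alpha F_\alpha a,b,c)=\varphi(a,E_\alpha b,F_\alpha c)=\varphi(F_\alpha E_\alpha a,b,c).\]
As $[E_\alpha,F_\alpha]$ is invertible, the triple is null. So $\sim$ is an equivalence relation. If $\alpha\not\sim\eta$, then no triple containing both is null, and $\alpha+\eta$ is a translation.

Take $\alpha,\beta,\gamma\in\Omega$ with $\alpha+\beta+\gamma\notin\Omega$. They form a null triple. If $\eta\not\sim\alpha$, then $\alpha+\eta$ and $\beta+\eta$ are translations, whereas their sum is not. So all classes are equivalent, and the $S_\alpha$ form a splitting. By Lemma \ref{theta} and Proposition \ref{split}, $T$ is orthogonal.
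\end{proof}

\section{The geometry of the weights}\label{sec:one}

In this section all weights have multiplicity $1$. Choose $e_\alpha\in T_\alpha$ with $\ip{e_\alpha}{e_\ba}=1$, and put $e_\delta=0$ for $\delta\notin\Omega$. Write $d_{\alpha\beta}=d(e_\alpha,e_\beta)$ and $H_\alpha=d_{\alpha\ba}$. By the exchange rule, $(\alpha,\beta):=\beta(H_\alpha)$ is symmetric. So it extends to a biadditive form $\Lambda\times\Lambda\to\F$, with $(\alpha,\alpha)=0$ and $(\alpha,\theta)=1$ for $\alpha\in\Omega$. If $\alpha,\beta$ lie in distinct classes, \eqref{sym} and \eqref{der} give
\begin{equation}\label{root}
\begin{gathered}
d_{\alpha\beta}e_\alpha=0,\qquad d_{\alpha\beta}e_\ba=((\alpha,\beta)+1)e_\beta,\\
[d_{\alpha\beta},d_{\ba\bb}]e_\gamma=((\alpha,\beta)+1)\,(\alpha+\beta+\theta,\gamma)\,e_\gamma\qquad(\gamma\in\Omega).
\end{gathered}
\end{equation}
For $\alpha,\beta,\gamma$ in distinct classes and $\delta=\alpha+\beta+\gamma$, put
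\[p(\alpha,\beta,\gamma)=f(e_\alpha,e_\beta,e_\gamma,e_\delta)\,f(e_\ba,e_\bb,e_\bg,e_{\bar\delta}).\]
This is symmetric in $\alpha,\beta,\gamma$. Writing out the commutator in \eqref{root}, we find
\begin{equation}\label{pid}
p(\alpha,\beta,\gamma)+p(\alpha,\beta,\bg)=((\alpha,\beta)+1)\big((\alpha,\gamma)+(\beta,\gamma)+1\big).
\end{equation}
If $\delta\notin\Omega$, the left hand side vanishes, and it also vanishes with $\bb$ in place of $\beta$. These two equations yield
\begin{equation}\label{open}
\alpha+\beta+\gamma\notin\Omega\ \Longrightarrow\ (\alpha,\beta)\in\F_2\ \text{ and }\ (\alpha+\beta,\alpha+\gamma)=1.
\end{equation}

The next lemma is what bounds the exceptional cases.

\begin{lem}\label{key}
No two affine $3$-spaces contained in $\cX$ meet in exactly a line.
\end{lem}

\begin{proof}
Otherwise there are $\rho\in\Lambda$ and affine planes $A,A'\subseteq\Omega$ through a weight $\alpha_0$, such that the two $3$-spaces are the images of $A+\F_2\rho$ and $A'+\F_2\rho$. For $\alpha\in A$, $\gamma\in A'$ and $\nu\in\{\rho,\rho+\theta\}$ put
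\[P_\nu(\alpha,\gamma)=(d_{\alpha,\alpha+\nu},d_{\gamma,\gamma+\nu})\,(d_{\ba,\ba+\nu},d_{\bg,\bg+\nu}).\]
For $z\in\fd_{\nu+\theta}$, the product $(z,d_{\alpha,\alpha+\nu})(z,d_{\ba,\ba+\nu})$ is the eigenvalue $\ba(z^2)$ of $z^2$ on $e_\ba$. Its sum over $\alpha\in A$ is zero. So the tensor $\sum_{\alpha\in A}d_{\alpha,\alpha+\nu}\otimes d_{\ba,\ba+\nu}$ is alternating, that is, a sum of tensors $v\otimes w+w\otimes v$. The same holds for $A'$. In characteristic two any two alternating tensors are orthogonal. Hence $P_\nu$ sums to zero over $A\times A'$.

Now consider
\[Q(\alpha,\gamma)=((\alpha,\gamma)+1)^2+((\alpha,\gamma)+1)(\alpha,\rho)+((\alpha,\gamma)+1)(\gamma,\rho).\]
The first two terms are affine in $\gamma$ and the third is affine in $\alpha$. So $Q$ sums to zero as well. Unless $\alpha=\gamma=\alpha_0$, we have $P_\nu(\alpha,\gamma)=p(\alpha,\gamma,\alpha+\nu)$, and \eqref{pid} gives $P_\rho+P_{\rho+\theta}=Q$. At $\alpha=\gamma=\alpha_0$ both $P_\nu$ vanish by \eqref{root}, but $Q=1$. Summation gives $0=1$.
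\end{proof}

In particular, if $\cX$ is affine, then $|\cX|\le16$ and $\dim T$ divides $32$. For the rest of the section we assume that $\cX$ is not affine.

\begin{lem}
The form on $\Lambda$ takes its values in $\F_2$.
\end{lem}

\begin{proof}
Suppose $(\alpha,\beta)\notin\F_2$ with $\alpha,\beta\in\Omega$. By \eqref{open}, $\alpha+\beta$ is a translation. As $\cX$ is not affine, there is a $\gamma\in\Omega$ such that $\alpha+\gamma$ is not a translation. The weight $\gamma'=\gamma+\alpha+\beta$ has the same property. By \eqref{open}, both $(\alpha,\gamma)$ and $(\alpha,\gamma')$ lie in $\F_2$. But their sum is $(\alpha,\beta)$.
\end{proof}

Fix $\alpha_0\in\Omega$, and let $\cP=(\cX+\alpha_0)\setminus\{0\}\subseteq\Lambda/\F_2\theta$. The form on $\Lambda$ induces an alternating form on the span of $\cP$. By \eqref{open}, if $u,v\in\cP$ are distinct and orthogonal, then $u+v\in\cP$. We call such a set $\{u,v,u+v\}$ a \emph{line}. A point is orthogonal to one or all points of a line, so $\cP$ is a possibly degenerate polar space with three points per line, as studied by Shult \cite{Shu}.

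Suppose a point of $\cP$ is orthogonal to all of $\cP$. It is represented by a unique translation $\kappa$ with $(\kappa,\mu)=1$ for all $\mu\in\Omega$. By \eqref{root}, for any $\gamma\in\Omega$ the elements
\begin{equation}\label{kappa}
\sigma=d_{\gamma,\bg+\kappa},\quad\tau=d_{\bg,\gamma+\kappa}\quad\text{lie in $\fd_\kappa$ and satisfy}\quad[\sigma,\tau]=1,\quad(\sigma,\tau)=1.
\end{equation}

\begin{lem}\label{noplane}
The set $\cP$ contains no totally isotropic projective plane.
\end{lem}

\begin{proof}
Let $\pi$ be such a plane. As $\cX$ is not affine, $\cP\ne\pi$. For $u\in\cP\setminus\pi$ choose a line $\ell_u\subseteq\pi$ orthogonal to $u$. The plane spanned by $u$ and $\ell_u$ lies in $\cP$. If $u,v$ are independent modulo $\pi$, then their planes meet in $\ell_u\cap\ell_v$, so $\ell_u=\ell_v$ by Lemma \ref{key}. Thus either all $\ell_u$ coincide, or $\cP$ lies in the span of $\pi$ and one point $u$. In both cases some line is orthogonal to all of $\cP$. Represent its points by $\kappa_1,\kappa_2,\kappa_3$ as above. Then $\kappa_1+\kappa_2+\kappa_3=\theta$.

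Choose $\alpha,\beta,\gamma\in\Omega$ with $\alpha+\beta+\gamma\notin\Omega$ and $(\alpha,\beta)=0$. Then $z=d_{\alpha\beta}$ kills $S_\gamma$ and all $S_{\gamma+\kappa_i}$. So it commutes with the elements \eqref{kappa} for each $\kappa_i$. As $[\sigma,\tau]=1$, one of $\sigma e_\mu,\tau e_\mu$ is a nonzero multiple of $e_{\mu+\kappa_i}$. So $ze_\mu=0$ implies $ze_{\mu+\kappa_i}=0$. From $ze_\alpha=0$ we get $ze_\ba=0$ in three steps. This contradicts \eqref{root}.
\end{proof}

So there are three possibilities: $\cP$ has no lines; some point is collinear with all others; or $\cP$ is a generalized quadrangle of order $(2,t)$. In the last case $t\in\{1,2,4\}$, the quadrangle is determined by $t$, and it has $9$, $15$ or $27$ points \cite[Chapters 5 and 6]{PT}. Then $\dim T$ is $20$, $32$ or $56$, respectively.

\begin{lem}\label{AD}
If $\cP$ has no lines, then $T$ is special linear. If some point is collinear with all others, then $T$ is orthogonal.
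\end{lem}

\begin{proof}
Suppose there are no lines. Then $(\alpha+\beta,\alpha+\gamma)=1$ for any three distinct classes. If $\cX$ contains an affine plane, take $\alpha$ in it and $\gamma\in\cX$ outside it. Summing over the three other points $\beta$ of the plane gives $0=1$. So $\cX$ contains no plane, and $f$ vanishes on weight vectors from four distinct classes. Hence $f$ is determined by the form on $\Lambda$. Represent the other classes by weights $\alpha_i$ with $(\alpha_0,\alpha_i)=1$. Then $(\alpha_i,\alpha_j)=1$ for all $i\ne j$. This is Example \ref{exsl}, with $U$ spanned by the $e_{\alpha_i}$.

Now let $\kappa$ represent a point collinear with all others. By Lemma \ref{noplane}, the argument just given applies to the image of $\cX$ modulo $\kappa$. So this image has at least three elements and contains no plane. The subspaces $S_\mu+S_{\mu+\kappa}$ therefore form a splitting. Take $\sigma,\tau$ as in \eqref{kappa}. For every $\mu\in\Omega$ we have
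\[\sigma=[\sigma,H_\mu]=d(\sigma e_\mu,e_{\bar\mu})+d(e_\mu,\sigma e_{\bar\mu}),\]
and similarly for $\tau$. So Proposition \ref{split} applies.
\end{proof}

\begin{lem}\label{E}
For each $t\in\{1,4\}$ there is, up to isomorphism, at most one $T$ for which $\cP$ is a quadrangle of order $(2,t)$.
\end{lem}

\begin{proof}
In these two quadrangles, $\{u,v\}^{\perp\perp}=\{u,v\}$ for non-collinear $u,v$. Hence $u+v\notin\cP$, and the only translations are $0$ and $\theta$. So for $\alpha,\beta$ in distinct classes there is a $\gamma\in\Omega$ with $\alpha+\beta+\gamma\notin\Omega$. Then $d_{\alpha\beta}$ kills $S_\gamma$, and so commutes with $H_\gamma$. By \eqref{open}, its weight takes the value $(\alpha,\beta)$ on $H_\gamma$. Thus
\begin{equation}\label{zero}
d_{\alpha\beta}=0\quad\text{if $\alpha,\beta$ lie in distinct classes and }(\alpha,\beta)=1.
\end{equation}

Let $\vartheta$ be the highest root of $\mathrm E_6$ if $t=1$, and of $\mathrm E_8$ if $t=4$. Let $\Psi$ be the set of roots $r$ with $r\cdot\vartheta=1$, and put $\bar r=\vartheta-r$. The elements of $\Psi$ orthogonal to a fixed $r_0\in\Psi$ form the quadrangle of order $(2,t)$, with orthogonality as collinearity. So we can identify $\Omega$ with $\Psi$ in such a way that bars correspond and $(r,s)\equiv r\cdot s$ modulo $2$.

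Four pairwise orthogonal elements of $\Psi$ have sum $2\vartheta$, since the difference has length zero. So, by \eqref{zero}, $f$ is nonzero only on quadruples with sum $2\vartheta$. Thus $d_{rs}$ is homogeneous of degree $r+s-\vartheta$ for the grading of $T$ by the root lattice. Again by \eqref{zero}, all nonzero degrees occurring in $\fd$ are roots orthogonal to $\vartheta$.

Let $\rho_i$ be the simple roots of $\vartheta^\perp$. Write $\rho_i=r+s-\vartheta$ with $r,s\in\Psi$, and put $E_i=d_{rs}$ and $F_i=d_{\bar r\bar s}$. The set $\Psi$ is a minuscule orbit for $\vartheta^\perp$. So \eqref{root} gives $F_iE_ie_v=e_v$ whenever $v$ and $v+\rho_i$ are in $\Psi$. If $v$, $v-\rho_i$ and $v-\rho_j$ are distinct elements of $\Psi$, then $\rho_i\cdot\rho_j=0$ and $v-\rho_i-\rho_j\in\Psi$. In that case $[E_i,E_j]=0$, as its degree is not a root. By induction on the height we can therefore rescale the $e_v$ so that $E_ie_v=e_{v+\rho_i}$ for all $i$ and $v$. Then $\ip{e_v}{e_{\bar v}}$ does not depend on $v$, and a common rescaling makes it $1$.

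Now the matrices of all $E_i$, $F_i$ and $H_v$ are known. For the lowest $v\in\Psi$, the tensor $e_v\otimes e_{\bar v}$ generates $T\otimes T$ under the $E_i$ and $F_i$. By \eqref{der}, $d$ is determined by $d(e_v,e_{\bar v})=H_v$.
\end{proof}

\section{Conclusions}\label{sec:concl}

\begin{thm}\label{class}
A nonzero ternary algebra over $\F$ is special linear, is orthogonal, belongs to the Chevalley algebra of type $\mathrm E_6$ or $\mathrm E_8$, or has dimension dividing $32$.
\end{thm}

\begin{proof}
Combine Propositions \ref{squares}, \ref{mult} and \ref{two} with Section \ref{sec:one}. Apart from the first two cases and the last, they leave at most one algebra of dimension $20$ and one of dimension $56$. The Chevalley algebras of types $\mathrm E_6$ and $\mathrm E_8$ are simple and yield ternary algebras of these dimensions. These are neither special linear nor orthogonal, as the corresponding Lie algebras would have dimension larger than $78$ and $248$, respectively.
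\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{graded} and Theorem \ref{class}, only the bound in (c) remains. Put $r=r(x)$, so $\dim\g=2+2r+\dim\fd$. By \eqref{sym}, $\dim\fd\le1+\binom{r+1}2$, which suffices for $r\le16$. If $r=32$ and $\g$ is not orthogonal, then Proposition \ref{squares} gives $\dim\fd\le1+\binom{32}2=497$.
\end{proof}

For Theorem \ref{main2} we need one more lemma.

\begin{lem}\label{prol}
Let $T$ be special linear or orthogonal, with $\dim T>56$. Suppose $c:T\to\fs$ is linear, with $\theta(c(a))=0$ and $c(a)b=c(b)a$ for all $a,b$. Then $c=0$.
\end{lem}

\begin{proof}
The trilinear form $C(a,b,e)=\ip{c(a)b}e$ is symmetric. Take $b_1,\dots,b_5\in T$. For each $i$, write down that $c(b_i)$ kills $f$, evaluated on the other four vectors in their natural order. Add these five equations. For $i<j$, the two terms containing $c(b_i)b_j$ differ only in the position of that vector. So the exchange rule leaves
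\[\sum_{i<k<j}C(b_i,b_k,b_j)\ip{b_l}{b_m}=0,\]
where $l,m$ are the remaining indices. If $b_1,b_2,b_3$ are pairwise orthogonal, take $b_4,b_5$ orthogonal to them with $\ip{b_4}{b_5}=1$. We find $C(b_1,b_2,b_3)=0$.

Thus $c(a)b\in\F a+\F b$ whenever $a\perp b$. So $c(a)$ induces a scalar $\lambda(a)$ on $a^\perp/\F a$, and $\lambda$ is linear. By symmetry, the derivation $z_a=c(a)+\lambda(a)1$ satisfies $z_ab=\lambda(b)a$ for $b\in a^\perp$.

Suppose $\lambda\ne0$. There are $b_1,b_2,b_3\in\ker\lambda$ whose span does not contain $e=d(b_1,b_2)b_3$. Indeed, in Example \ref{exsl} we have $d(a,u)(a'+u')=a'$ if $\ip au=1$ and $a',u'$ are orthogonal to $a,u$. In Example \ref{exo} we have $d(p_1\otimes w,p_1\otimes w')(p_2\otimes w'')=b(w,w')p_1\otimes w''$. In both cases there is room to choose the vectors in $\ker\lambda$. Now take $a$ orthogonal to the $b_i$, with $\ip ae\ne0$ and $a^\perp\ne\ker\lambda$. Then $z_a$ kills the $b_i$, and hence $e$. But $z_a$ is self-adjoint and has $a$ in its image, a contradiction.

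So $\lambda=0$, and $C$ vanishes as soon as two of its arguments are orthogonal. For independent $a,b$ we have $a^\perp+b^\perp=T$. Hence $C=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We work in Setting \ref{set1}. By Proposition \ref{ternary} we may assume $r(x)>56$. Then $T=\god/R$ is special linear or orthogonal, by Theorem \ref{class}.

\emph{Step 1: $X$ induces an isomorphism $T\to R$.} Consider the Weisfeiler filtration \cite[Section 3.5]{Str} given by
\[\fq_{-2}=\g,\quad\fq_{-1}=\ker g,\quad\fq_0=\ff\oplus R,\quad\fq_{i+1}=\{z\in\fq_i\mid[z,\fq_{-1}]\subseteq\fq_i\}\quad(i\ge0).\]
It ends in $0$, as $\g$ is simple. The associated graded algebra $G$ has $G_{-2}=\F y$ and $G_{-1}=T$. For $i\ge0$, no nonzero element of $G_i$ centralizes $T$. It follows that $G_i$ has parity $i$, that $h$ acts on it as $i$, and that $\fd\subseteq G_0\subseteq\fs$. The element $x$ has degree $2$. We now compute in $G$.

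As $YX=1$ on $T$, we have $G_1=XT\oplus(G_1\cap\ker Y)$. For $c$ in the second summand, Lemma \ref{prol} applies to $a\mapsto[a,c]$. So $G_1=XT$. Let $\zeta\in G_2$ and $D=[y,\zeta]\in G_0$. Then $[\zeta,a]=XDa$ for $a\in T$, so $D$ determines $\zeta$. Applying $\ad\zeta$ to $[a,b]=\ip aby$ gives
\begin{equation}\label{D}
\ip abD=d(b,Da)+d(a,Db).
\end{equation}
Since $\ff$ normalizes $\F x$, we have $[x,\zeta]=0$. So $[x,D]=[h,\zeta]=0$, that is, $\theta(D)=0$.

Finally let $w\in G_3$, with $[y,w]=Xb$. For $\zeta=[a,w]$ we get $D=d(a,b)$, whence $\ip ab=0$ for all $a$. So $b=0$, all these $\zeta$ vanish, and $w=0$. Therefore $\fq_3=0$ and $R\cong G_1=XT$.

\emph{Step 2: weight spaces of $\g$.} We use the following splitting $T=S_1\perp\dots\perp S_n$. In Example \ref{exsl}, let $S_i$ be spanned by the $i$-th vectors of dual bases of $U$ and $U^*$, and put $A=\End(U)\times\End(U^*)$. In Example \ref{exo}, write $W$ as an orthogonal sum of subspaces $W_i$, all of dimension $1$ or all hyperbolic planes, and put $S_i=V\otimes W_i$ and $A=\End(W)$. In both cases $n\geq15$. Let $\pi_i\in A$ be the projection onto $S_i$. The formulas in the examples show that $\pi_i+\pi_j$ lies in $\fd$ or is the square of an element of $\fd$. They also show that, for $i\neq j$, restriction to $S_j$ identifies $d(S_i,S_j)\subseteq A$ with $\pi_iA\pi_j$.

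The $\pi_i+\pi_j$ span a torus on which $\theta$ vanishes. Let $\epsilon_i$ be its weight on $S_i$. The only relation among these weights is $\sum\epsilon_i=0$. Lift this torus to a torus in the restricted algebra of derivations of $\g$ generated by $\ad\ff$; see \cite[Chapter 2]{SF}. By Step 1, $\god=\bigoplus\hat S_i$ with $\hat S_i$ of weight $\epsilon_i$.

For $i\neq j$ let $\g_{ij}$ be the subspace of $\gev$ of weight $\epsilon_i+\epsilon_j$. This weight does not occur in $G_{-2}$. Nor does it occur in $G_2$, by \eqref{D} with $a,b\in S_k$ and $k\ne i,j$. An element $z\in\fs$ of this weight equals $[\pi_i+\pi_k,z]$, and so lies in $\fd$. Hence the action on $T$ identifies $\g_{ij}$ with $d(S_i,S_j)$.

\emph{Step 3: the product.} Let $i,j,k$ be distinct. Then $\g_{ij}$ kills $\hat S_k$. So for $z\in\g_{ij}$ and $z'\in\g_{jk}$ we have $\ad z\ad z'=\ad[z,z']$ on $\hat S_k$. Thus the maps $\hat S_j\to\hat S_i$ induced by the $\g_{ij}$ multiply like the corresponding matrix units of $A$, whenever three distinct blocks are involved. They extend to an action of $A$ on $\god$. Indeed, define the matrix units of a diagonal block as products through a second block; passing through a third block shows that they are well defined and multiply correctly. By Step 1, $\god\cong T\oplus T$ as an $A$-module. So
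\[\god=W_0\otimes W\qquad\text{or}\qquad\god=(V_1\otimes U)\oplus(V_2\otimes U^*),\]
with $\dim W_0=4$ and $\dim V_1=\dim V_2=2$.

For $a\in\hat S_i$, $b\in\hat S_j$ and $z\in\g_{jk}$ we have $[a,[z,b]]=[z,[a,b]]$. So products between distinct blocks commute with the matrix units in either variable. In the orthogonal case this means that
\[[v\otimes w,v'\otimes w']=B(v,v')\,w\wedge w'\qquad(w\in W_i,\ w'\in W_j,\ i\neq j)\]
for a bilinear form $B$ on $W_0$. It does not depend on $i,j$, and hence is symmetric. In the special linear case it means that, between distinct blocks, two elements of $V_1\otimes U$ commute, as do two elements of $V_2\otimes U^*$, while $[v\otimes a,v'\otimes u]=B(v,v')d(a,u)$ for a pairing $B$ of $V_1$ with $V_2$.

So $[[a,b],c]$ is known for $a,b$ in distinct blocks and all $c\in\god$. If $a,b\in\hat S_i$ and $c\in\hat S_j$ with $j\ne i$, it follows from the Jacobi identity. Applying $\ad\g_{ij}$ to that product, we also obtain it for $c\in[\g_{ij},\hat S_j]=\hat S_i$. Hence the triple product on $\god$ is that on $W_0\wedge W\subseteq\fo(W_0\perp W)$, or that on the off-diagonal blocks of $\mathfrak{sl}_{n+2}$. Here $B$ is nondegenerate, because its radical would give a proper ideal of $\g$. By simplicity, $\gev=[\god,\god]$ acts faithfully on $\god$. So the triple product determines $\g$, and $\g$ is orthogonal or special linear.
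\end{proof}

\section{An exceptional example}\label{sec:ex}

Suppose a Lie algebra is graded in degrees $-2,\dots,2$, with $\F x$ and $\F y$ as outer components, and $[x,y]$ acts as $i$ in degree $i$. Then \eqref{premet} holds with $g_x$ the coefficient of $y$, as one checks on homogeneous $z$ and $w$. So $x$ and $y$ are extremal. We use this to show that $32$ cannot be replaced by $16$ in Theorem \ref{main1}, even if type $\mathrm E_7$ is added to (b). For infinitesimal deformations of Chevalley algebras in characteristic two, see Chebochko \cite{Che}.

\begin{exam}
The simple Lie algebra of type $\mathrm E_7$ over $\F$ has dimension $132$. It is graded as $J^*\oplus\mathfrak e_6\oplus J$, where $J$ is a $27$-dimensional module for the group $\mathrm E_6$. Let $N$ be the trilinear form obtained by polarizing the invariant cubic form on $J$. It is alternating. We change only the product on $J\times J$, which was zero, to
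\[[a,b]=N(a,b,\cdot)\in J^*.\]

The Jacobi identity has to be checked only on triples with at least two members in $J$. If the third member is in $\mathfrak e_6$, it expresses the invariance of $N$. If it is in $J^*$, the new term vanishes, as $J^*$ is abelian. If it is in $J$, we pair the Jacobi sum with $z\in\mathfrak e_6$ by means of the invariant form, and find
\[N(za,b,c)+N(a,zb,c)+N(a,b,zc)=0.\]
So we obtain a Lie algebra $\g$. It is simple, since the three summands are non-isomorphic irreducible $\mathfrak e_6$-modules, each of which generates $\g$ as an ideal. The group $\mathrm E_6$ acts on $\g$, and a coroot defines a grading as above, with $r(x)=20+6+6=32$.

A maximal torus of $\mathrm E_6$ has $126$ nonzero weights on $\g$, all of multiplicity one. An automorphism that centralizes this torus and fixes the root vectors of $\mathfrak e_6$ acts as a scalar $\lambda$ on $J$ and as $\lambda^{-1}$ on $J^*$. The new product forces $\lambda^3=1$. So $\operatorname{Aut}(\g)$ has rank $6$, and $\g$ is not of type $\mathrm E_7$. By its dimension it is neither special linear nor orthogonal.
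\end{exam}

\end{document}
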